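\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\rank}{rank}

\title{Sharp group selection under the sparse Riesz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study group selection in a linear model with $q$ important groups among $p$, when the design satisfies a sparse Riesz condition with condition number $\kappa$. We first determine how many groups the group Lasso can select. With equal penalties that dominate the noise, the worst case is $q(\kappa+1)^2/(4\kappa)$, and any Riesz rank above this number suffices. The bound extends to unequal penalties and approximately sparse models, and its constant cannot be lowered. We then introduce a centered adaptive group Lasso. Under the same rank condition, with an arbitrary fixed margin, it finds the important groups exactly and in polynomial time once their squared norms exceed a constant times $\sigma^2(\sqrt{d\log p}+\log p)/n$, where $d$ is the group size. This order is necessary for every such design. For large groups it lies below the level at which the coefficients can be estimated.
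\end{abstract}

\section{Introduction}

Suppose that a response vector $Y\in\mathbb R^n$ follows the model
\[
Y=X\beta+\varepsilon=\sum_{k=1}^pX_k\beta_k+\varepsilon ,
\]
where $p\ge2$, $X_k$ is a fixed $n\times d_k$ matrix holding the $k$th group of covariates, and only $q$ of the vectors $\beta_k$ are important. The usual tool for finding them is the group Lasso (Yuan and Lin (2006)). Wei and Huang (2010), extending Zhang and Huang (2008), analyzed it under a sparse Riesz condition with condition number $\kappa$. For an exactly sparse model with groups of equal size, their Theorem 2.1 bounds the number of selected groups by $(2+4\kappa)q$. Their Theorem 3.1 shows that a second, adaptive step in the manner of Zou (2006) is selection consistent if the important groups are strong enough. We ask for the best possible form of both statements.

The size of the selected model has been revisited several times. Bounds of order $q$ appear in Lounici et al.\ (2011) for groups, and in Belloni and Chernozhukov (2013) and Foucart, Tadmor and Zhong (2023) for single variables. The best constant that we know is due to Bellec and Zhang (2022, Lemma 7.5), who refine C.-H. Zhang (2010, Lemma 1). When the penalty dominates the noise, it limits the Lasso to $(\kappa-1)q/2$ false selections. A related line of work finds sharp restricted isometry thresholds for estimation, without counting the selected variables; see Cai and Zhang (2014), Zhang and Li (2018) and, for the Lasso itself, R.~Y. Zhang (2026).

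For exact selection of single variables, squared coefficients of order $\sigma^2\log p/n$ are enough under sparse eigenvalue conditions (C.-H. Zhang (2010), T. Zhang (2013), Ndaoud (2020)). For groups of size $d$, the guarantees that we know for efficient methods and correlated designs require $\|\beta_k\|^2$ to be at least of order $\sigma^2(d+\log p)/n$. Examples are Lounici et al.\ (2011) and, specialized to dense groups, Liu et al.\ (2025). This is the level at which a group can be estimated. In orthogonal designs, chi-square statistics succeed at the lower level $\sigma^2(\sqrt{d\log p}+\log p)/n$; see Kolar, Lafferty and Wasserman (2011) and Butucea et al.\ (2023). The difficulty with a correlated design is that such weak groups interfere with one another, yet cannot be estimated and subtracted.

We obtain two results. First, the sharp bound on false selections is $(\kappa-1)^2q/(4\kappa)$, less than half of the bound above. We prove it for groups of arbitrary sizes with arbitrary penalty weights, together with bounds on the bias whose leading constants are also sharp. Second, the chi-square level can be reached in polynomial time under the sparse Riesz condition. The estimator is a new variant of the adaptive group Lasso, in which the expected contribution of the noise is removed from the criterion. To our knowledge, the first result is new even for the Lasso, and the second is the first of its kind for general correlated designs.

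Section 2 treats the group Lasso and Section 3 the centered adaptive group Lasso. Section 4 contains the matching examples and lower bounds. Section 5 states what remains open, and all proofs are in Section 6.

\section{Sharp selection properties of the group Lasso}

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. For $A\subset\{1,\dots,p\}$, let $X_A=(X_k,k\in A)$, let $P_A$ be the projection onto its column space and let $d(A)=\sum_{k\in A}d_k$. Supports always refer to groups. Given penalty levels $\lambda_k>0$, the group Lasso is
\begin{equation}\label{GL}
\hat\beta\in\arg\min_b\ \frac12\|Y-Xb\|^2+\sum_{k=1}^p\lambda_k\|b_k\| ,
\end{equation}
and $\hat A=\supp\hat\beta$. We put $\|\lambda_A\|^2=\sum_{k\in A}\lambda_k^2$.

The design satisfies the sparse Riesz condition (SRC) with rank $q^*\le p$ and spectrum bounds $0<c_*\le c^*$ if
\begin{equation}\label{SRC}
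nc_*\|v\|^2\le\|X_Av\|^2\le nc^*\|v\|^2\qquad\text{for all $v$ and all $A$ with }|A|\le q^* .
\end{equation}
Three constants recur:
\[
\kappa=\frac{c^*}{c_*},\qquad \tau=\frac{\kappa-1}{2\sqrt\kappa},\qquad K=1+\tau^2=\frac{(\kappa+1)^2}{4\kappa}.
\]

Let $S$ be the set of important groups, with $1\le q=|S|<q^*$. Let $\beta^S$ agree with $\beta$ on $S$ and vanish elsewhere, and put $\eta=\|X(\beta-\beta^S)\|$. In this section $S$ is arbitrary, and $\eta=0$ if the model is exactly sparse. Following Wei and Huang (2010), we measure the bias of the selected model and the mass of the important groups that it misses by
\[
\tilde\omega=\|(I-P_{\hat A})X\beta\|,\qquad \zeta_2=\|\beta_{S\setminus\hat A}\| .
\]
The errors are assumed Gaussian throughout.
\begin{enumerate}
\item[(C1)] $\varepsilon\sim N(0,\sigma^2I_n)$.
\end{enumerate}

\begin{theorem}\label{A}
Assume \textup{(C1)} and the SRC. Let $0<\theta<1$, $0<s\le p$ and $t\ge0$, and suppose that
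\begin{equation}\label{pen}
\theta^2\lambda_k^2\ge nc^*\sigma^2\{2d_k+3\log(p/s)\},\qquad k=1,\dots,p .
\end{equation}
Define
\[
\rho=\sqrt{nc^*}\,\bigl(\eta+\sigma\sqrt{3t}\bigr),\qquad M=\frac{\tau\|\lambda_S\|+\rho}{1-\theta},\qquad
M^*=\frac{\|\lambda_S\|}{\sqrt{nc_*}}+\frac{\theta\|\lambda_S\|+\theta M+\rho}{\sqrt{nc^*}} .
\]
Suppose that
\begin{equation}\label{rank}
\|\lambda_B\|>M\qquad\text{for every }B\subset S^c\text{ with }|B|=q^*-q .
\end{equation}
Then, with probability at least $1-2(e^s-1)e^{-t}$, the solution of \eqref{GL} is unique and
\[
\|\lambda_{\hat A\setminus S}\|\le M,\qquad
\sqrt{nc_*}\,\|\hat\beta-\beta^S\|\le\|X(\hat\beta-\beta^S)\|\le M^* .
\]
In particular, $\tilde\omega\le M^*+\eta$ and $\zeta_2\le M^*/\sqrt{nc_*}$.
\end{theorem}

Let $d_a=\max_kd_k$, $d_b=\min_kd_k$ and $\bar d=d_a/d_b$. For the customary penalty, the bounds $\|\lambda_S\|^2\le\lambda^2d_aq$ and $\|\lambda_B\|^2\ge\lambda^2d_b|B|$ turn the theorem into a count.

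\begin{corollary}\label{corA}
Assume \textup{(C1)}, the SRC and \eqref{pen} with $\lambda_k=\lambda\sqrt{d_k}$. Put $r=\rho/(\lambda\sqrt{d_bq})$ and
\[
M_1=1+\frac{(\tau\sqrt{\bar d}+r)^2}{(1-\theta)^2}.
\]
If $q^*>M_1q$, then $|\hat A\cup S|\le M_1q$ with probability at least $1-2(e^s-1)e^{-t}$.
\end{corollary}

\begin{remark}
For an exactly sparse model, Wei and Huang (2010) have $M_1=2+4\bar d\kappa$. Their penalty level satisfies \eqref{pen} with $s=1/p$ and $\theta^2=1/(3q^*)$. Taking $t=0$, our constant is then $1+\bar d\tau^2(1-\theta)^{-2}$, with $\tau^2<\kappa/4$ and $\theta\to0$ as $q^*\to\infty$. By Theorem \ref{C}, neither $\tau$ nor the leading term of $M^*$ can be reduced. For approximately sparse models, their constant involves $\sum_{k\notin S}\|\beta_k\|$. Ours does not, and has a term in $r^2$ instead.
\end{remark}

\begin{remark}
For fixed $\theta$, \eqref{pen} only asks that $\lambda_k^2$ be of order $nc^*\sigma^2\{d_k+\log(p/s)\}$. This is the order used by Lounici et al.\ (2011), and it is free of the factor $q^*$ in the penalty of Wei and Huang (2010). When $q\to\infty$, one may take $t=2s\to\infty$ with $s=o(q)$, and then $r\to0$ if $\eta=0$.
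\end{remark}

\begin{remark}
Let all $d_k=1$, and let $\delta_{q^*}=(\kappa-1)/(\kappa+1)$ be the restricted isometry constant. As $\theta,r\to0$, the bound is $Kq=q/(1-\delta_{q^*}^2)$. For $\delta_{q^*}=0.7$ this is below $2q$, against $10q/3$ from Bellec and Zhang (2022). The condition $q^*>Kq$ reads $\delta_{q^*}<\sqrt{1-q/q^*}$, which is the recovery condition of Cai and Zhang (2014). The constants in the error bounds of R.~Y. Zhang (2026) diverge as this threshold is approached. Ours stay bounded, although in both results the penalty must grow relative to the noise.
\end{remark}

\section{Selection consistency of the centered adaptive group Lasso}

From now on $S=\supp\beta$. The penalty in \eqref{pen} has to dominate chi-square variables with $d_k$ degrees of freedom. Their means are of order $d_k$, while their fluctuations are only of order $\sqrt{d_k\log p}+\log p$. We therefore remove the means.

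Fix an error probability $0<\alpha\le1/2$, put $L=\log(p/\alpha)$ and choose weights
\[
w_k\ge\sqrt{d_kL}+L .
\]
Write $w(A)=\sum_{k\in A}w_k$, $W=w(S)$ and $w_b=\min_kw_k$. To describe the procedure, we rescale $X$ so that $nc_*=1$. It has tuning constants $0<\delta\le1/4$, $\Gamma$ and $\lambda_*$, and we put $h=\delta/\kappa$.

A \emph{state} $(T,\nu)$ consists of a set $T$ of unpenalized groups and integers $\nu_k\ge0$, with $\nu_k=0$ for $k\in T$. For $y\in\mathbb R^n$, let $Hy$ be the minimizer (of least norm, if there are several) of
\begin{equation}\label{ridge}
\|y-Xb\|^2+\sum_{k\notin T}\frac{\|b_k\|^2}{h\nu_k},
\end{equation}
where $b_k=0$ if $k\notin T$ and $\nu_k=0$. Let $H_k$ be the $k$th block of rows of $H$. The residual is $Ry$ and the minimum is $y'Ry$, where
\[
R=R(T,\nu)=\Pi\Bigl(I+h\sum_k\nu_k\Pi X_kX_k'\Pi\Bigr)^{-1},\qquad \Pi=I-P_T .
\]
Note that $0\preceq R\preceq I$. Given a value $\hat\sigma$, the centered criterion is
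\begin{equation}\label{F}
F(\nu)=Q(T,\nu)+h\lambda^2\sum_kw_k\nu_k,\qquad Q(T,\nu)=Y'RY-\hat\sigma^2\tr R .
\end{equation}
Without the trace, minimizing over real $\nu\ge0$ gives the adaptive group Lasso with penalty $0$ on $T$ and $\lambda\sqrt{w_k}$ elsewhere. This is the familiar ridge representation; see Bach (2008). With the trace and $\hat\sigma=\sigma$, $F$ is an unbiased estimate of the same criterion for the noiseless response $X\beta$. In the same spirit, we estimate $\|UX\beta\|$, for a matrix $U$, by
\[
\psi(U)=\bigl(\|UY\|^2-\hat\sigma^2\|U\|_F^2\bigr)_+^{1/2}.
\]

If $\sigma$ is known, let $\hat\sigma=\sigma$. Otherwise let $\hat\sigma^2=\|(I-P_T)Y\|^2/(n-\rank X_T)$ for the current $T$, with $0/0=0$. Start from $T=\varnothing$ and $\lambda=\max(\|Y\|,\lambda_*\hat\sigma)$. One \emph{stage} consists of three operations.
\begin{enumerate}
\item Set $\nu=0$. As long as changing some $\nu_k$, $k\notin T$, by $\pm1$ keeps it nonnegative and lowers $F$ by more than $\delta h\lambda^2w_k$, make such a move.
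\item Replace $T$ by $T'=\{k:\psi(H_k)>\Gamma\lambda\sqrt{w_k}\}$.
\item Recompute $\hat\sigma$, and replace $\lambda$ by $\max(\lambda/2,\lambda_*\hat\sigma)$.
\end{enumerate}
After the first stage in which the last maximum is attained by $\lambda_*\hat\sigma$, run $m_0=\lceil\log_2(6\sum_kw_k/w_b)\rceil$ more stages and return $\hat S=T$. Repeatedly freeing the large coefficients from the penalty is an idea of T. Zhang (2013), and a geometrically decreasing threshold is used by Ndaoud (2020). The centered criterion and its analysis are what we add.

Besides (C1), we use the following conditions, stated in the original scale.
\begin{enumerate}
\item[(C2)] The SRC holds, $1\le q<q^*$ and, for some $0<\gamma\le1$, $w(B)\ge(\tau^2+\gamma)W$ for every $B\subset S^c$ with $|B|=q^*-q$.
\item[(C3)] $\|\beta_k\|^2\ge C\sigma^2w_k/(nc_*)$ for every $k\in S$.
\item[(C4)] Either $\sigma$ is known, or $n\ge C(1+\bar r)W$, where $\bar r=\max_kd_k/w_k$.
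\end{enumerate}

\begin{theorem}\label{B}
There are constants $\delta,\Gamma,\lambda_*$ and $C$, depending only on $\kappa$ and $\gamma$, for which the following holds. Under \textup{(C1)--(C4)}, with probability at least $1-\alpha$, we have $\hat S=S$, the number of stages is at most $m_0+C\log(2+\|Y\|/\sigma)$, and each stage makes at most $CW/w_b$ moves.
\end{theorem}

A move requires at most $2p$ evaluations of $F$. Hence, for either choice of weights below, the number of arithmetic operations is polynomial in $n$, $\sum_kd_k$ and $\log(2+\|Y\|/\sigma)$. The procedure does not use $q$.

\begin{corollary}\label{corB}
Assume \textup{(C1)} and the SRC. Suppose that $\sigma$ is known or that $n\ge2Cq(d_a+L)$. Then $\Pr(\hat S=S)\ge1-\alpha$ in each of the following cases.
\begin{enumerate}
\item[\textup{(a)}] All $w_k=\sqrt{d_aL}+L$, $q^*\ge(K+\gamma)q$, and $\|\beta_k\|^2\ge C\sigma^2(\sqrt{d_aL}+L)/(nc_*)$ for $k\in S$.
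\item[\textup{(b)}] $w_k=\sqrt{d_kL}+L$, $q^*\ge q+\bar d^{1/2}(\tau^2+\gamma)q$, and $\|\beta_k\|^2\ge C\sigma^2(\sqrt{d_kL}+L)/(nc_*)$ for $k\in S$.
\end{enumerate}
\end{corollary}

Indeed, in both cases $(1+\bar r)W\le q(d_a+\sqrt{d_aL}+L)$, and in case (b) the ratio of two weights is at most $\bar d^{1/2}$. Taking $\alpha=1/p$ gives selection consistency as $p\to\infty$.

\begin{remark}
For the two-step adaptive group Lasso, condition (C3)$^*$ of Wei and Huang (2010) requires $\min_{k\in S}\|\beta_k\|^2\gg(d_aq)^5\log(\sum_kd_k)/(nd_b)$. Corollary \ref{corB} has no factor of $q$, and its dependence on the group size is optimal by Theorem \ref{D}. It improves on the order $d+\log p$ whenever $d\gg\log p$. In case (a), the rank condition does not involve the group sizes.
\end{remark}

\section{Examples and lower bounds}

The first theorem of this section shows that the constants in Theorem \ref{A} are exact. Letting $\sigma\to0$ with the penalties fixed corresponds to $\theta,\rho\to0$ there.

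\begin{theorem}\label{C}
Fix $0<c_*<c^*$, and let $n\ge\sum_kd_k$.
\begin{enumerate}
\item[\textup{(a)}] Take any group sizes and penalties, and any disjoint sets $S$ and $N$ with $\|\lambda_N\|<\tau\|\lambda_S\|$. There are a design satisfying the SRC with rank $p$ and a $\beta$ with support $S$ such that $\Pr(\hat A=S\cup N)\to1$ as $\sigma\to0$.
\item[\textup{(b)}] For any group sizes, penalties, $S$ and $0<a<1$, there are such a design and $\beta$ for which $\tilde\omega=\sqrt{nc_*}\,\zeta_2=a\|\lambda_S\|/\sqrt{nc_*}$ with probability tending to $1$ as $\sigma\to0$.
\item[\textup{(c)}] Let the group sizes be equal and all $\lambda_k=\lambda$. Suppose that $\kappa\ge3$, that $p-q=(\kappa-1)q/2$ and that $q\le q^*<Kq$. There are a design satisfying the SRC with rank $q^*$, a vector $\beta^0$ with $q$ nonzero groups and a constant $c>0$ such that $\|\hat\beta-\beta\|\ge c\|\beta\|$ for every positive multiple $\beta$ of $\beta^0$, every $\lambda>0$ and every $Y$.
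\end{enumerate}
\end{theorem}

With equal penalties, (a) shows that every model size from $q$ up to, but excluding, $Kq$ occurs, for every $\kappa$. Part (c), which adapts the example of Cai and Zhang (2014), shows that for $\kappa\ge3$ a rank below $Kq$ can make the group Lasso fail however strong the signal is.

The next theorem applies to every design. For orthogonal designs, see Butucea et al.\ (2023). The argument is standard and is included for completeness.

\begin{theorem}\label{D}
Assume \textup{(C1)}. Let $B$ be a set of $m\ge2$ groups with $d_k\ge d$ and $\|X_k\|^2\le nc^*$, and let $\beta^0$ vanish on $B$. For every selector $\tilde S$, there is a $\beta$ that differs from $\beta^0$ in a single group $k\in B$ and satisfies
\[
\|\beta_k\|^2=\frac{\sigma^2}{nc^*}\max\bigl(\sqrt{d\log m},\,\log m\bigr),\qquad
\Pr(\tilde S\ne\supp\beta)\ge\frac12-\frac{\log2}{\log m}.
\]
\end{theorem}

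For equal group sizes take $m=p-q+1$. If $q\le p/2$ and $\alpha=1/p$, the signal condition in Corollary \ref{corB} is thus necessary up to a factor depending only on $\kappa$ and $\gamma$. For unequal sizes, the same is true of (b) for every group $k$ such that a fixed power of $p$ of the unimportant groups have size at least $d_k$.

\section{Concluding remarks}

The number $Kq$ governs both problems. It is the worst-case size of the model chosen by the group Lasso, and a Riesz rank that exceeds it by a fixed margin permits efficient exact selection at the optimal signal order.

Two questions remain open. First, Theorem \ref{B} is optimal only in order. Its constants are large and depend on the spectrum bounds, and we have not studied the procedure numerically. Second, we do not know the smallest rank that permits selection in polynomial time. If computation is ignored, rank $2q$ is enough for every $\kappa$ (Remark \ref{exh}). Lin, Mirrokni and Woodruff (2026) show, under a small-set expansion hypothesis, that a nearly linear dependence on $\kappa$ is unavoidable in the related problem of sparse least squares approximation. Their result does not settle the present question.

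\section{Proofs}

We use two standard facts. The first is the Kantorovich inequality. Let $G$ be positive definite with condition number at most $\kappa$, let $x\ne0$, and let $z_\perp$ be the component of $z=Gx$ orthogonal to $x$. Then
\begin{equation}\label{kant}
\|z\|\le\sqrt K\,\frac{x'z}{\|x\|},\qquad \|z_\perp\|\le\tau\,\frac{x'z}{\|x\|}.
\end{equation}
Indeed, after scaling we have $(G-I)(\kappa I-G)\succeq0$, so $2\sqrt\kappa\|z\|\|x\|\le\|z\|^2+\kappa\|x\|^2\le(\kappa+1)x'z$. The second bound follows by Pythagoras' theorem.

The second fact is that, for $\xi\sim N(0,I)$, symmetric $D$ and $u\ge0$,
\begin{equation}\label{quad}
\Pr\bigl(\xi'D\xi-\tr D>2\|D\|_F\sqrt u+2\|D\|u\bigr)\le e^{-u}.
\end{equation}
This is the bound of Laurent and Massart (2000, Lemma 1). It holds for indefinite $D$ as well, because $\log E\exp\{a(\xi_1^2-1)\}\le a^2/(1-2|a|)$ for $|a|<1/2$. In particular, $\Pr(\chi_m^2>2m+3u)\le e^{-u}$.

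\begin{lemma}\label{key}
Assume the SRC. Let $S$ and $N$ be disjoint, $A=S\cup N$ and $|A|\le q^*$. Let $b$ be supported in $A$, and put $g=X'(Y-Xb)$. If $g_N'b_N\ge0$, then
\[
\|g_N\|\le\tau\|g_S\|+\sqrt{nc^*}\,\|(P_A-P_S)Y\| .
\]
\end{lemma}

\begin{proof}
We may assume that $g_N\neq0$. In the coordinates of $A$, let $x=(0,g_N)$, $z=(X_A'X_A)^{-1}x$ and $a=x'z$. Then $a=\|X_Az\|^2\ge\|x\|^2/(nc^*)$, and $X_S'X_Az=0$. Therefore
\[
a+z_S'g_S=z'g_A=(X_Az)'Y-g_N'b_N\le\sqrt a\,\|(P_A-P_S)Y\| .
\]
By \eqref{kant}, $\|z_S\|\le\tau a/\|x\|$. Multiplying the display by $\|x\|/a$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Step} 1. For a nonempty set $N$, let $\Pi_N$ be either $P_N$ or $P_{S\cup N}-P_S$. Both have rank at most $d(N)$. By \eqref{quad} with $u=|N|\log(p/s)+t$, and by \eqref{pen}, the inequality
\begin{equation}\label{noise}
\sqrt{nc^*}\,\|\Pi_N\varepsilon\|\le\theta\|\lambda_N\|+\sigma\sqrt{3nc^*t}
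\end{equation}
fails with probability at most $(s/p)^{|N|}e^{-t}$. Since $\sum_{N\neq\varnothing}(s/p)^{|N|}\le e^s-1$, all these inequalities hold together with the stated probability. We work on this event.

Let $N\subset S^c$ with $|N|\le q^*-q$. Suppose that $b$ is supported in $S\cup N$ and that $g=X'(Y-Xb)$ satisfies
\begin{equation}\label{kkt}
\|g_k\|\le\lambda_k\quad(k\in S),\qquad \|g_k\|=\lambda_k\ \text{ and }\ g_k'b_k\ge0\quad(k\in N).
\end{equation}
Lemma \ref{key} and \eqref{noise} give $\|\lambda_N\|\le\tau\|\lambda_S\|+\theta\|\lambda_N\|+\rho$. With \eqref{rank}, we conclude that
\begin{equation}\label{slack}
\|\lambda_N\|\le M\quad\text{and}\quad|N|<q^*-q .
\end{equation}

\emph{Step} 2. Minimize the criterion in \eqref{GL} over the closed set of vectors with at most $q^*-q$ nonzero groups outside $S$. Let $b$ be a minimizer and $N=\supp b\setminus S$. Optimality in each block of $S\cup N$ gives \eqref{kkt}, and hence \eqref{slack}. Since the constraint is slack, $b$ is optimal in every other block too. It therefore satisfies all the Karush--Kuhn--Tucker (KKT) conditions of \eqref{GL} and is a global minimizer. The use of a slack constraint to certify global optimality is familiar from low-rank optimization (Journ\'ee et al.\ (2010)).

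All solutions of \eqref{GL} have the same fitted vector, and so the same $g$. They are supported in $S\cup E$, where $E=\{k\notin S:\|g_k\|=\lambda_k\}\supset N$. If $|E|\ge q^*-q$, then, as in Zhang and Huang (2008), we choose a set between $N$ and $E$ with exactly $q^*-q$ elements. This set satisfies \eqref{kkt} and contradicts \eqref{slack}. Thus $X_{S\cup E}$ has full column rank, and $\hat\beta=b$ is unique.

\emph{Step} 3. Put $A=S\cup N$, $u=\hat\beta-\beta^S$ and $\xi=Y-X\beta^S$. Since $u_N'g_N\ge0$,
\[
\|Xu\|^2=(Xu)'\xi-u'g\le\|Xu\|\,\|P_A\xi\|+\|\lambda_S\|\,\|u\| .
\]
The SRC gives $\|u\|\le\|Xu\|/\sqrt{nc_*}$, and \eqref{noise} gives $\sqrt{nc^*}\|P_A\xi\|\le\theta(\|\lambda_S\|+M)+\rho$. Hence $\|Xu\|\le M^*$. Finally, $\tilde\omega\le\|X(\hat\beta-\beta)\|$ and $\zeta_2\le\|u\|$.
\end{proof}

We next prepare the proof of Theorem \ref{B}. The procedure is equivariant under a change of scale of $Y$. Until the end of that proof we therefore take $\sigma=1$ and $nc_*=1$, and we write $\mu=X\beta$. The first lemma is a weighted robust null space inequality. Unweighted inequalities of this kind underlie Cai and Zhang (2014) and R.~Y. Zhang (2026).

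\begin{lemma}\label{nsp}
Assume the SRC. Let $|S'|<q^*$ and $\Lambda>0$, and suppose that $w(B)\ge\Lambda^2$ for every set $B$ disjoint from $S'$ with $|B|=q^*-|S'|$. Put $\pen(v)=\sum_{k\notin S'}\sqrt{w_k}\|v_k\|$. Then, for all $v$,
\[
\|v_{S'}\|\le\|Xv\|+\frac\tau\Lambda\pen(v),\qquad \|v\|\le\|Xv\|+\frac{\sqrt K}\Lambda\pen(v).
\]
\end{lemma}

\begin{proof}
Let $u$ be a vector such that either $\sqrt K\|u\|<\Lambda$, or $u$ is supported in $S'$ and $\tau\|u\|<\Lambda$. Minimize $\|Xx\|^2/2-u'x+\pen(x)$ over vectors with at most $q^*-|S'|$ nonzero groups outside $S'$. A minimizer $x$ exists by the SRC. Put $N=\supp x\setminus S'$, $A=S'\cup N$ and $g=u-X'Xx$. Then $g_{S'}=0$, and $g_k=\sqrt{w_k}\,x_k/\|x_k\|$ for $k\in N$.

Suppose that $N\ne\varnothing$, and let $z=(X_A'X_A)^{-1}g_A$. Since $z'(u_A-g_A)=g_A'x_A\ge0$, we have $0<z'g_A\le z'u_A$. By \eqref{kant}, $\|g_A\|\le\sqrt K\|u\|$ in the first case and $\|g_A\|\le\tau\|u\|$ in the second. So in all cases $w(N)=\|g_A\|^2<\Lambda^2$. The constraint is thus slack, and $\|g_k\|\le\sqrt{w_k}$ for all $k\notin S'$.

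Moreover, $\|Xx\|^2=u'x-g'x\le\|u\|\|Xx\|$ by the SRC. Consequently,
\[
u'v=(Xx)'Xv+g'v\le\|u\|\|Xv\|+\pen(v).
\]
Take $u$ proportional to $v$, or to its restriction to $S'$, and let $\|u\|$ increase to its permitted limit.
\end{proof}

The next lemma is a chaining bound, in which the groups are ordered by weight. For $x=(x_1,\dots,x_p)$ with $x_k\in\mathbb Z^3$, put $|x|=\sum_k\|x_k\|_1$ and $w(x)=\sum_kw_k\|x_k\|_1$, so that $L|x|\le w(x)$. At most $(6p)^j$ such vectors have $|x|=j$. Since $p\ge2$ and $\alpha\le1/2$,
\begin{equation}\label{kraft}
\sum_{x\ne0}e^{-5L|x|}\le\sum_{j\ge1}(6\alpha^5/p^4)^j\le\alpha/40 .
\end{equation}

\begin{lemma}\label{chain}
Let $\mathcal X$ be a set of such vectors that is closed under setting blocks $x_k$ to zero. Let $D_x$, $x\in\mathcal X$, be symmetric matrices with $D_0=0$ and $\|D_x\|\le a$. Suppose that $\|D_x-D_{\tilde x}\|_F\le a\sqrt{d(E)}$ whenever $\tilde x$ is obtained from $x$ by setting the blocks in $E$ to zero. Then, with probability at least $1-\alpha/20$,
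\[
|\varepsilon'D_x\varepsilon-\tr D_x|\le58\,a\,w(x)\qquad\text{for all }x\in\mathcal X .
\]
\end{lemma}

\begin{proof}
Give group $k$ the level $i(k)=\lfloor\log_2(w_k/L)\rfloor\ge0$. Then $d_k\le w_k^2/L\le4^{i(k)+1}L$. For $z\ne0$ in $\mathcal X$, let $i$ be the lowest level at which $z$ has a nonzero block, and obtain $\tilde z$ by setting that level to zero. The matrix $D=D_z-D_{\tilde z}$ satisfies $\|D\|\le2a$ and $\|D\|_F\le a2^{i+1}\sqrt{L|z|}$. Apply \eqref{quad} to $\pm D$ with $u=5L|z|$, and use \eqref{kraft}. With the stated probability, for every $z$,
\[
|\varepsilon'D\varepsilon-\tr D|\le(4\sqrt5\,2^i+20)\,aL|z|\le29\,a\,2^iL|z| .
\]
Now remove the levels of $x$ one at a time, starting from the lowest, and add these bounds. The sum is at most $29aL\sum_k\|x_k\|_1\sum_{i\le i(k)}2^i\le58\,a\,w(x)$.
\end{proof}

For a state $(T,\nu)$, define
\[
Z=\sum_kw_k\nu_k,\qquad J=w(T\triangle S)+Z,\qquad U_k^\pm=(I\pm hX_k'RX_k)^{-1/2}X_k'R .
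\]
These matrices are well defined because $h\|X_k\|^2\le\delta\le1/4$. Given a constant $C_2$, call the state \emph{admissible} if $w(T\setminus S)\le\gamma W/2$ and $Z\le C_2W$. Under (C2), the first of these inequalities implies that $|S\cup T|<q^*$. It also implies that Lemma \ref{nsp} applies with
\begin{equation}\label{Lam}
S'=S\cup T,\qquad\Lambda^2=(\tau^2+\gamma/2)W ,
\end{equation}
since adding $T\setminus S$ to a set $B$ in that lemma produces a set to which (C2) applies.

\begin{lemma}\label{unif}
Assume \textup{(C1)} and \textup{(C2)}. There is a constant $C_0$, depending only on $\kappa,\gamma$ and $C_2$, such that the following hold with probability at least $1-\alpha$, simultaneously for all values of $\hat\sigma$. Here $\Xi=1+\bar r|\hat\sigma^2-1|$.
\begin{enumerate}
\item[\textup{(a)}] For every state, $|Q(T,\nu)-Q(S,0)-\mu'R\mu|\le\mu'R\mu/2+C_0\Xi J$.
\item[\textup{(b)}] For every admissible state, every $B\subset S\cup T\cup\supp\nu$, and each of the three families $U_k=U_k^+$, $U_k^-$, $H_k$,
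\[
\sum_{k\in B}\{\psi(U_k)-\|U_k\mu\|\}^2\le C_0\Xi\{J+w(B)\}.
\]
\item[\textup{(c)}] $|\varepsilon'(I-P_S)\varepsilon-\tr(I-P_S)|\le C_0(\sqrt{nL}+L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Encode a state and signs $s_k\in\{0,\pm1\}$ by $x_k=(1\{k\in T\triangle S\},\nu_k,s_k)$. Then $x=0$ corresponds to the state $(S,0)$, and $w(x)=J+w(\supp s)$. Setting blocks to zero preserves admissibility. In this proof, $C'$ denotes constants depending only on $\kappa,\gamma$ and $C_2$.

\emph{Step} 1. A vector $b$ minimizes \eqref{ridge} if and only if
\begin{equation}\label{normal}
X_k'(y-Xb)=0\quad(k\in T),\qquad b_k=h\nu_kX_k'(y-Xb)\quad(k\notin T).
\end{equation}
Let two states, with matrices $R,H$ and $\tilde R,\tilde H$, agree outside a set $E$. The vectors $y$ with $H_ky=0$ and $X_k'Ry=0$ for all $k\in E$ form a subspace of codimension at most $2d(E)$. For such $y$, $Hy$ solves \eqref{normal} for both states. The residual is always unique, and the solution is unique for an admissible state. Hence
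\begin{equation}\label{lowrank}
\rank(R-\tilde R)\le2d(E),\qquad\|R-\tilde R\|_F\le\sqrt{2d(E)},
\end{equation}
and $\rank(H-\tilde H)\le2d(E)$ if both states are admissible.

\emph{Step} 2. To prove (a), take $s=0$ and $D_x=R-(I-P_S)$. Since $(I-P_S)\mu=0$,
\[
Q(T,\nu)-Q(S,0)-\mu'R\mu=2\mu'R\varepsilon+(\varepsilon'D_x\varepsilon-\tr D_x)-(\hat\sigma^2-1)\tr D_x .
\]
By \eqref{lowrank}, Lemma \ref{chain} applies with $a=\sqrt2$, and $|\tr D_x|\le2\bar rJ$. The variable $\mu'R\varepsilon$ is normal with variance at most $\mu'R\mu$, and vanishes if $x=0$. By \eqref{kraft}, outside an event of probability $\alpha/20$, all states satisfy
\[
2|\mu'R\varepsilon|\le2\sqrt{10L|x|\,\mu'R\mu}\le\mu'R\mu/2+20J .
\]
This proves (a). Part (c) is \eqref{quad} with $u=5L$.

\emph{Step} 3. Let $\mathcal X$ consist of the admissible states together with signs whose support $B$ lies in $S\cup T\cup\supp\nu$. Then $w(B)\le(C_2+2)W$. Split $B\setminus S$ into blocks of $q^*-q$ groups and a smaller remainder, and join the remainder to $B\cap S$. By (C2), there are at most $(C_2+2)/\gamma$ full blocks. The SRC therefore gives $\|X_B\|\le C'$.

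Next let $b=Hy$. Then $\|Xb\|\le\|y\|$ and $\sum_{k\notin T}\|b_k\|^2/(h\nu_k)\le\|y\|^2$. By the Cauchy--Schwarz inequality, $\pen(b)\le\sqrt{hC_2W}\|y\|$. Lemma \ref{nsp}, with \eqref{Lam}, gives $\|H\|\le C'$. Thus, for each of the three families, the matrix $U_B$ obtained by stacking the $U_k$, $k\in B$, has norm at most $C'$.

We check that Lemma \ref{chain} applies to $D_x=\sum_ks_kU_k'U_k$ with $a=C'$. Set the blocks in $E$ to zero in two operations. Removing the signs in $E$ changes $D_x$ by a matrix of rank at most $d(E)$ and bounded norm. Now change the state, keeping the remaining signs, whose support we again call $B$. For the family $H_k$, the change has rank at most $4d(E)$ and bounded norm. For the families $U_k^\pm$, we have $D_x=RX_B\Theta X_B'R$, where $\Theta$ is block diagonal with blocks $s_k(I\pm hX_k'RX_k)^{-1}$. Here $\|\Theta\|\le2$ and
\[
\|\Theta-\tilde\Theta\|_F\le4h\|X_B'(R-\tilde R)X_B\|_F\le C'\sqrt{d(E)} .
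\]
With \eqref{lowrank}, this gives the required bound.

Put $\chi_k=\|U_k\varepsilon\|^2-\|U_k\|_F^2$. Lemma \ref{chain} holds for all choices of signs, so
\begin{equation}\label{chi}
\sum_{k\in B}|\chi_k|\le C'\{J+w(B)\}.
\end{equation}

\emph{Step} 4. Let $m_k=\|U_k\mu\|$. Let $\xi_k$ be the coordinate of $U_k\varepsilon$ in the direction of $U_k\mu$, with $\xi_k=0$ if $m_k=0$. The vector $(\xi_k,k\in B)$ is centered normal, and its covariance has norm at most $\|U_B\|^2$. By \eqref{quad} and \eqref{kraft}, outside an event of probability $\alpha/40$, all $x\in\mathcal X$ satisfy
\begin{equation}\label{xi}
\sum_{k\in B}\xi_k^2\le C'(2|B|+15L|x|)\le17C'\{J+w(B)\}.
\end{equation}
Now
\[
\|U_kY\|^2-\hat\sigma^2\|U_k\|_F^2=(m_k+\xi_k)^2-\xi_k^2+\chi_k-(\hat\sigma^2-1)\|U_k\|_F^2 ,
\]
and $\|U_k\|_F^2\le C'd_k\le C'\bar rw_k$. Using $|\sqrt{y_+}-|z||\le\sqrt{|y-z^2|}$, we obtain
\[
\{\psi(U_k)-m_k\}^2\le8\xi_k^2+2|\chi_k|+2C'\bar r|\hat\sigma^2-1|w_k .
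\]
Together with \eqref{chi} and \eqref{xi}, this proves (b). We have excluded nine events, each of probability at most $\alpha/20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Define
\[
\delta=\frac14\Bigl(1-\frac{\tau}{\sqrt{\tau^2+\gamma/2}}\Bigr),\quad
C_1=1+\frac{3\sqrt K}{\delta\sqrt{\tau^2+\gamma/2}},\quad
\Gamma^2=\frac{2^{10}C_1^2}{\gamma},\quad
C_2=\frac{60\kappa\Gamma^2}{h}+3 .
\]
These determine $C_0$ in Lemma \ref{unif}, on whose event we work. We then choose, in this order, $c_0$ small, $\lambda_*\ge1$ large and $C$ large, all depending only on $\kappa$ and $\gamma$. Call a pair $(T,\lambda)$ \emph{regular} if
\begin{equation}\label{reg}
w(T\setminus S)\le\gamma W/2,\qquad\|\beta_{S\setminus T}\|^2\le20\Gamma^2\lambda^2W,\qquad\lambda\ge\lambda_*/2 .
\end{equation}
We will use the bound $\mu'R(T,0)\mu\le\kappa\|\beta_{S\setminus T}\|^2$.

\emph{Step} 1: \emph{the variance estimate and the initial pair.} Suppose that $\sigma$ is unknown and that $w(T\setminus S)\le\gamma W/2$. By (C4), $n-d(T)\ge n-2\bar rW\ge n/2$. Apply Lemma \ref{unif}(a) to the state $(T,0)$, with the value $1$ in place of $\hat\sigma$, and combine it with (c). Since $L\le W$,
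\[
-C_0(\sqrt{nL}+3W)\le\{n-d(T)\}(\hat\sigma^2-1)\le C_0(\sqrt{nL}+3W)+\tfrac32\kappa\|\beta_{S\setminus T}\|^2 .
\]
For large $C$, this gives
\begin{equation}\label{sig}
\tfrac12\le\hat\sigma^2\le\tfrac32+3\kappa\|\beta_{S\setminus T}\|^2/n .
\end{equation}
The SRC implies that $d_k\le n$, so $\bar r\le\sqrt{n/L}$. For a regular pair we therefore also have $\bar r|\hat\sigma^2-1|\le8C_0+60\kappa\Gamma^2\lambda^2/C$. Taking $\lambda_*$ and then $C$ large, we obtain
\begin{equation}\label{small}
C_0\Xi\le c_0\lambda^2\qquad\text{for every regular pair.}
\end{equation}
If $\sigma$ is known, \eqref{sig} is trivial and \eqref{small} holds for large $\lambda_*$.

By \eqref{sig}, the initial $\lambda$ is at least $\lambda_*/2$. Lemma \ref{unif}(a), for the state $(\varnothing,0)$ and the value $1$, gives $\|P_SY\|^2-d(S)\ge\|\mu\|^2/2-C_0W$. Hence $\|\beta\|^2\le\|\mu\|^2\le2\|Y\|^2+2C_0W\le4\lambda^2W$, and the initial pair is regular.

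In Steps 2--4 we consider a stage that starts from a regular pair.

\emph{Step} 2: \emph{the local search.} Take $c_0\le h/2$. By Lemma \ref{unif}(a) and \eqref{small}, for every $\nu$,
\begin{align*}
F(\nu)-Q(S,0)&\ge\tfrac12h\lambda^2\{Z-w(T\triangle S)\},\\
F(0)-Q(S,0)&\le\tfrac32\kappa\|\beta_{S\setminus T}\|^2+\tfrac12h\lambda^2w(T\triangle S).
\end{align*}
Thus $F(0)-F(\nu)\le h\lambda^2(Z_0-Z)/2$, where
\begin{equation}\label{Z0}
Z_0=\frac{3\kappa\|\beta_{S\setminus T}\|^2}{h\lambda^2}+2w(T\triangle S)\le C_2W .
\end{equation}
The search therefore ends after at most $C_2W/(2\delta w_b)$ moves, in a state with $Z\le Z_0$. This state is admissible and has $J\le(C_2+2)W$. From here on, $R$, $H$ and $J$ refer to it.

By the Woodbury identity, changing $\nu_k$ by $\pm1$ changes $R$ by $\mp h(U_k^\pm)'U_k^\pm$. Since no move is available,
\[
\psi(U_k^+)^2\le(1+\delta)\lambda^2w_k\quad(k\notin T),\qquad
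\psi(U_k^-)^2\ge(1-\delta)\lambda^2w_k\quad(\nu_k>0).
\]
Put $v=X'R\mu$ and $a_k^\pm=|\psi(U_k^\pm)-\|U_k^\pm\mu\||$. We have $\sqrt{1-\delta}\|U_k^-\mu\|\le\|v_k\|\le\sqrt{1+\delta}\|U_k^+\mu\|$. Hence
\begin{equation}\label{akkt}
\begin{aligned}
\|v_k\|&\le(1+\delta)\lambda\sqrt{w_k}+\sqrt2\,a_k^+&&(k\notin T),\\
\|v_k\|&\ge(1-\delta)\lambda\sqrt{w_k}-a_k^-&&(\nu_k>0).
\end{aligned}
\end{equation}
These are approximate KKT conditions for the noiseless problem. By Lemma \ref{unif}(b) and \eqref{small}, their errors satisfy
\begin{equation}\label{e}
e^2:=2\sum_{k\in S\setminus T}(a_k^+)^2+\sum_{k:\nu_k>0}(a_k^-)^2\le6c_0\lambda^2J .
\end{equation}

\emph{Step} 3: \emph{the noiseless fit.} Let $u=H\mu-\beta$ and $V^2=w(S\setminus T)\le W$, and take $S'$ and $\Lambda$ from \eqref{Lam}. Since $Xu=-R\mu$, we have $\|Xu\|^2=-v'u$. By \eqref{normal}, $v_k=0$ for $k\in T$, and $u_k=h\nu_kv_k$ for $k\notin S'$. So \eqref{akkt} and the Cauchy--Schwarz inequality give
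\[
\|Xu\|^2+(1-\delta)\lambda\pen(u)\le(1+\delta)\lambda V\|u_{S'}\|+e\|u\| .
\]
Insert the two bounds of Lemma \ref{nsp}. By the choice of $\delta$, $(1+\delta)V\tau/\Lambda\le(1+\delta)(1-4\delta)\le1-3\delta$. For small $c_0$, \eqref{e} gives $e\sqrt K/\Lambda\le\delta\lambda$ and $e\le\lambda\sqrt W$. With $z=2\lambda V+e\le3\lambda\sqrt W$, it follows that
\[
\|Xu\|^2+\delta\lambda\pen(u)\le z\|Xu\| .
\]
Thus $\|Xu\|\le z$ and $\pen(u)\le z^2/(\delta\lambda)$. A second use of Lemma \ref{nsp} yields
\begin{equation}\label{u}
\|u\|\le C_1(2\lambda V+e).
\end{equation}

\emph{Step} 4: \emph{the new pair.} Since $H_k=0$ outside $T\cup\supp\nu$, Lemma \ref{unif}(b) applies to $B=T'\triangle S$, and $w(B)\le(C_2+2)W$. With \eqref{e} and \eqref{u}, we get
\begin{equation}\label{Delta}
\Delta:=\sum_{k\in B}\{\psi(H_k)-\|\beta_k\|\}^2\le16C_1^2\lambda^2V^2+26C_1^2c_0\lambda^2\{J+w(B)\}.
\end{equation}
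By the definition of $T'$, a group in $T'\setminus S$ contributes at least $\Gamma^2\lambda^2w_k$ to $\Delta$. A group in $S\setminus T'$ with $\|\beta_k\|\ge2\Gamma\lambda\sqrt{w_k}$ contributes at least $\|\beta_k\|^2/4$. For small $c_0$, \eqref{Delta} gives $\Delta\le17C_1^2\lambda^2W\le\gamma\Gamma^2\lambda^2W/4$. Therefore
\[
w(T'\setminus S)\le\gamma W/4,\qquad\|\beta_{S\setminus T'}\|^2\le4\Delta+4\Gamma^2\lambda^2W\le5\Gamma^2\lambda^2W .
\]
By \eqref{sig} and (C4) with $C$ large, the recomputed $\hat\sigma$ satisfies
\begin{equation}\label{update}
\tfrac12\lambda_*^2\le\lambda_*^2\hat\sigma^2\le\tfrac32\lambda_*^2+\tfrac18\lambda^2 .
\end{equation}
The new $\lambda$ is at least $\lambda/2$ and at least $\lambda_*/2$, so the new pair is regular. By induction, every stage starts from a regular pair.

\emph{Step} 5: \emph{exact selection.} The initial $\lambda$ is at most $\lambda_*(1+\|Y\|)$, and $\lambda$ never falls below $\lambda_*/2$. So within $C\log(2+\|Y\|)$ stages, there is an update with $\lambda_*\hat\sigma\ge\lambda/2$. By \eqref{update}, the new $\lambda$ is then at most $2\lambda_*$, and this remains true in all later stages.

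Take $C\ge16\Gamma^2\lambda_*^2$. In these later stages, (C3) gives $\|\beta_k\|\ge2\Gamma\lambda\sqrt{w_k}$ for all $k\in S$. Define
\[
\Phi_\lambda(T)=\tfrac14\|\beta_{S\setminus T}\|^2+\Gamma^2\lambda^2w(T\setminus S).
\]
Then $\Phi_\lambda(T)\ge\Gamma^2\lambda^2w(T\triangle S)$ for every set $T$ and every $\lambda\le2\lambda_*$. Step 4 shows that $\Phi_\lambda(T')\le\Delta$. By \eqref{Z0}, $\lambda^2J\le(12\kappa/h+3/\Gamma^2)\Phi_\lambda(T)$. Hence \eqref{Delta} gives
\[
\Phi_\lambda(T')\le\tfrac1{64}\Phi_\lambda(T)+c_0C_3\{\Phi_\lambda(T)+\Phi_\lambda(T')\},
\]
where $C_3$ depends only on $\kappa$ and $\gamma$. For small $c_0$, we obtain $\Phi_\lambda(T')\le\Phi_\lambda(T)/32$.

Put $\Phi=\Phi_{2\lambda_*}$. Since $\Phi/16\le\Phi_\lambda\le\Phi$, each of these stages at least halves $\Phi$. Before the first of them, \eqref{reg} gives $\Phi(T)<6\Gamma^2(2\lambda_*)^2W$. After $m_0$ of them, $w(T\triangle S)<6W2^{-m_0}\le w_b$, that is, $T=S$.
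\end{proof}

\begin{remark}\label{exh}
The proof of Lemma \ref{unif}(a) uses no condition on $X$ and gives an absolute constant $C_0$. Suppose that $\sigma=1$ and $q$ are known, and that the SRC holds with rank $2q$ and $nc_*=1$. For $|T|\le q$, the criterion $Q(T,0)+2C_0w(T)$ exceeds its value at $S$ by at least
\[
\tfrac12\|\beta_{S\setminus T}\|^2+C_0w(T\setminus S)-3C_0w(S\setminus T).
\]
So exhaustive search returns $S$ with probability at least $1-\alpha$ if $\|\beta_k\|^2>6C_0w_k$ for all $k\in S$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{C}]
Let $f_k$ be the first coordinate vector of $\mathbb R^{d_k}$.

(a) Put $g_k=\lambda_kf_k$ for $k\in S\cup N$ and $g_k=0$ otherwise. Let $z$ equal $g$ on $S$, $-ag$ on $N$, and $0$ elsewhere. As $a\downarrow0$, the angle between $z$ and $g$ tends to $\arctan(\|\lambda_N\|/\|\lambda_S\|)$. Fix $a>0$ so small that this angle is less than $\arctan\tau$.

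The matrix $\operatorname{diag}(1,\kappa)$ turns the vector $(1,x)'$ through an angle with tangent $(\kappa-1)x/(1+\kappa x^2)$. This takes every value in $[0,\tau]$ for $0\le x\le\kappa^{-1/2}$. Place a suitably rotated or reflected copy of $nc_*\operatorname{diag}(1,\kappa)$ in a plane containing $z$ and $g$, and use $nc_*I$ on its orthogonal complement. We obtain a symmetric $G$ with spectrum in $[nc_*,nc^*]$ such that $Gz$ is a positive multiple of $g$. Rescale $z$ so that $Gz=g$, and choose $X$ with $X'X=G$.

Let $\beta_k$ be a large positive multiple of $f_k$ for $k\in S$, and $0$ otherwise. Then $b=\beta-z$ has $b_k$ equal to a positive multiple of $f_k$ on $S\cup N$ and to $0$ elsewhere. Also, $X'(X\beta-Xb)=g$. So $b$ satisfies the KKT conditions for $Y=X\beta$, with strict inequalities outside $S\cup N$. As $G$ is positive definite, $\hat\beta$ is continuous in $Y$. Hence $\hat A=S\cup N$ for all $Y$ near $X\beta$.

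(b) Take $X'X=nc_*I$ and $\beta_k=a\lambda_kf_k/(nc_*)$ for $k\in S$. Then $\hat A=\varnothing$ for all $Y$ near $X\beta$.

(c) Let $d$ be the common group size, $f=f_1$ and $\ell=p-q$. Let $\phi\in\mathbb R^p$ have entries $a\ge1$ on $S$ and $1$ elsewhere. Choose $X$ with
\[
X'X=nc^*(I_p-\phi\phi'/\|\phi\|^2)\otimes I_d .
\]
The eigenvalues of the Gram matrix of any $q^*$ groups lie between $nc^*(p-q^*)/(qa^2+\ell)$ and $nc^*$. At $a=\ell/q=(\kappa-1)/2$, we have
\[
qa^2+\ell=\frac{q(\kappa^2-1)}4,\qquad p-q^*>\ell-\tau^2q=\frac{q(\kappa^2-1)}{4\kappa}.
\]
The lower bound thus exceeds $nc_*$, and the SRC still holds for some $a>\ell/q$, which we fix.

Let $\beta^0_k=f$ for $k\in S$ and $\beta_k^0=0$ otherwise. There is a $c>0$ such that, for every positive multiple $\beta$ of $\beta^0$, $\|b-\beta\|<c\|\beta\|$ implies $f'b_k>\|b_k\|\ell/(qa)$ for all $k\in S$. Moving such a $b$ in the direction $-\phi\otimes f$ leaves $Xb$ unchanged. The directional derivative of the penalty is at most $\lambda(\ell-a\sum_{k\in S}f'b_k/\|b_k\|)<0$. So $b$ is not a solution of \eqref{GL}.
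\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $a=\max(\sqrt{d\log m},\log m)$. For $k\in B$, draw $\beta_k$ with independent symmetric coordinates $\pm\sigma\sqrt{a/(nc^*d_k)}$ in an orthonormal eigenbasis of $X_k'X_k$, and keep the other groups as in $\beta^0$. Let $\mathbb P_k$ be the resulting law of $Y$, and $\mathbb P_0$ its law under $\beta^0$. By convexity, the Kullback--Leibler divergence satisfies $\mathrm{KL}(\mathbb P_k,\mathbb P_0)\le a/2$. By Jensen's inequality, with $\tilde\beta_k$ an independent copy of $\beta_k$,
\[
\mathrm{KL}(\mathbb P_k,\mathbb P_0)\le\log E\exp(\beta_k'X_k'X_k\tilde\beta_k/\sigma^2)\le d_k\log\cosh(a/d_k)\le\frac{a^2}{2d}.
\]
One of these two bounds equals $(\log m)/2$. By Fano's inequality, any rule for identifying $k$ has average error probability at least $1/2-\log2/\log m$. A correct selection identifies $k$, so some $\beta$ in the support of the prior has the stated property.
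\end{proof}

\end{document}
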